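\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\para}[1]{\medskip\par{\bf #1}\ }
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\medskip}
\newcommand{\qed}{{\bf q.e.d.}}
\begin{document}
\title{Fano threefolds with big tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
We prove that a smooth complex Fano threefold $X$ has big tangent
bundle exactly when $(-K_X)^3+2\rho(X)\ge 38$ and $X$ is not the
product of $\PP^1$ with a quartic del Pezzo surface. This extends the
results known for Picard numbers 1 and 2 to all members of the 105
families, and proves a conjecture of Kim, Kim and Lee.
}
\end{abstract}

\sect{\S\ 1.\ Introduction}

\para{(1.1)}
Let $X$ be a smooth complex projective variety, let $\PP(T_X)$ be the
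bundle of lines in $\Omega_X$, and let $\zeta$ be the class of
$\OO(1)$ on it. The tangent bundle $T_X$ is called {\it big} if
$\zeta$ is big. We use the same letter for a divisor on $X$ and for
its pullback to $\PP(T_X)$.

The smooth Fano threefolds form 105 families. We denote by $\rho$-$n$
the $n$-th family of Picard number $\rho$ in the tables of Mori and
Mukai [MM], with 4-13 the family added in the erratum. The
descriptions, degrees and contractions used below are taken from these
tables. We write $Q\subset\PP^4$ for the smooth quadric,
$W\subset\PP^2\times\check\PP^2$ for the flag threefold, and $S_d$ for
a smooth del Pezzo surface of degree $d$.

\para{(1.2)} (see also \S 2 in [HLS]).
A {\it tensor of type $(k,D)$} on $X$ is a non-zero section of
$S^kT_X\otimes\OO(-D)$. It defines a divisor in $|k\zeta-D|$. Let
$\Sigma(X)\subset{\rm Pic}(X)$ be the set of classes $D$ for which such
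a tensor exists for some $k\ge0$. This set is closed under addition and
under subtraction of effective divisors. We shall use three simple
facts.

\smallskip
{\bf (1).} {\sl $T_X$ is big $\Leftrightarrow$ $\Sigma(X)$ contains a
big class $\Leftrightarrow$ $\Sigma(X)={\rm Pic}(X)$.}

If $\zeta$ is big then $\Sigma(X)={\rm Pic}(X)$ by Kodaira's lemma. If
$\Sigma(X)$ contains a big class then it contains a class $A$ with
$\zeta+A$ ample, and $(k+1)\zeta=(\zeta+A)+(k\zeta-A)$ is big for
suitable $k$.

\smallskip
{\bf (2).} {\sl If $\sigma:X\to Y$ is a birational morphism of smooth
projective varieties and $T_X$ is big, then $T_Y$ is big.}

Indeed, a tensor of type $(k,\sigma^*A)$ gives one of type $(k,A)$
outside codimension 2 on $Y$, hence on all of $Y$.

\smallskip
{\bf (3).} {\sl Let $D$ be an effective divisor with class in
$\Sigma(X)$, and let $X-D$ be isomorphic to an open subset of a smooth
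projective $Y$ with $T_Y$ big. Then $T_X$ is big.}

To see this, take an ample effective divisor $A$ on $X$. By {\bf (1)}
there is a non-zero section of some $S^kT_Y$ which vanishes along the
closure of $A|_{X-D}$. On $X$ it has poles only along $D$. Multiplying
it by a high power of a tensor vanishing on $D$ we get
$A\in\Sigma(X)$.

\para{(1.3)}
The following results are known.

{\bf (1).} Smooth projective toric varieties have big tangent bundle
(Cor.~1.3 in [Hs]).

{\bf (2).} $T_{S_d}$ is big {\it iff} $d\ge5$ (Theorem 1.4 in [HLS];
see also [Ma]).

{\bf (3).} If a smooth projective threefold $X$ has a morphism onto a
curve with general fiber $S_d$, $d\le4$, then $T_X$ is not big
(Prop.~2.8 in [KKL]).

{\bf (4).} A smooth Fano threefold with $\rho=1$ has big tangent bundle
{\it iff} it is $\PP^3$, $Q$ or the quintic del Pezzo threefold
(Cor.~1.2 in [HL]). These have $(-K_X)^3\ge40$, and the others have
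$(-K_X)^3\le32$.

{\bf (5).} A smooth Fano threefold with $\rho=2$ has big tangent bundle
{\it iff} $(-K_X)^3\ge34$, i.e.\ {\it iff} it lies in one of the
families 2-26, \dots, 2-36 (Main Theorem in [KKL]).

\para{(1.4)}
On the evidence of the last two results, H.~Kim, J.-S.~Kim and Y.~Lee
proposed in \S 1 of [KKL] the following

\para{(KKL) Conjecture.}
{\sl For each $\rho$ there is a constant $C_0(\rho)$ such that a smooth
Fano threefold $X$ of Picard number $\rho$ has big tangent bundle if
and only if $(-K_X)^3\ge C_0(\rho)$.}

\medskip
We prove this conjecture, with constants given by a single formula.

\para{Theorem.}
{\sl Let $X$ be a smooth complex Fano threefold. Then $T_X$ is big if
and only if
$$(-K_X)^3+2\rho(X)\ \ge\ 38$$
and $X$ is not of the form $\PP^1\times S_4$.}

\medskip
So one can take $C_0(\rho)=38-2\rho$ for $\rho\ne7$, and $C_0(7)=26$.
No generality is assumed on $X$: the tangent bundle is big for every
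member of 46 families, and for no member of the other families.

\medskip
By {\bf (1.3)(4),(5)} we may suppose that $\rho\ge3$. If $\rho\ge6$
then $X=\PP^1\times S_{11-\rho}$ and $(-K_X)^3+2\rho=66-4\rho$. For
$\rho\ge7$ the tangent bundle is not big by {\bf (1.3)(3)}. For
$\rho=6$ it is big by {\bf (1.3)(2)} and {\bf (1.2)(1)}, since tensors
on the two factors can be multiplied.

For $3\le\rho\le5$ the inequality of the Theorem fails exactly in the
families 3-1, \dots, 3-13, 4-1, 4-2 and 4-13. Seven of these are covered
by {\bf (1.3)}. The threefolds 3-1 and 3-5 are fibered over $\PP^1$ in
quartic del Pezzo surfaces. The threefolds 3-2 are conic bundles over
$\PP^1\times\PP^1$ with discriminant of bidegree $(2,5)$, so they are
fibered in cubic surfaces. The threefolds 3-4, 3-6, 3-8 and 3-11 are
blow-ups of members of 2-18, 2-25, 2-24 and 2-25 respectively, and
{\bf (1.2)(2)} applies.

Among the families which satisfy the inequality, 3-25, \dots, 3-31,
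4-9, \dots, 4-12, 5-2 and 5-3 are toric. The Theorem is thus reduced to
the next two statements.

\para{(B) Proposition.}
{\sl $T_X$ is not big if $X$ belongs to one of the families
{\rm 3-3, 3-7, 3-9, 3-10, 3-12, 3-13, 4-1, 4-2, 4-13}.}

\para{(C) Proposition.}
{\sl $T_X$ is big if $X$ belongs to one of the families
{\rm 3-14, \dots, 3-24, 4-3, \dots, 4-8, 5-1}.}

\para{(1.5)}
Let $X$ be a smooth projective threefold. Call a prime divisor
$G\subset\PP(T_X)$ {\it null} if a dense subset of $G$ is swept out by
an irreducible family of irreducible curves $\gamma$ with
$\zeta\cdot\gamma=0$.

By a {\it web} on $X$ we mean an irreducible component $B$ of the open
part of the Hilbert scheme which parameterizes smooth rational curves
with trivial normal bundle. Then $B$ is a smooth surface, and its
universal curve is \'etale over $X$. If $X$ is covered by an irreducible
family of smooth rational curves $C$ with $-K_X\cdot C=2$, then the
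general $C$ is free and so belongs to a web.

For $C\in B$, a non-zero section of $N_{C/X}^*\cong\OO^2$ lifts $C$ to a
curve $\gamma\subset\PP(T_X)$ with $\zeta\cdot\gamma=0$. These curves
sweep out a null divisor $G$, the {\it total dual VMRT} of $B$ (see
[HR], [HLS]). Over a general point $x$ it consists of the covectors
which vanish on the tangent line to some $C\in B$ through $x$. Since the
members of $B$ are the integral curves of these tangent directions,
different webs have different divisors. Our main tool for
Proposition {\bf (B)} is

\para{(A) Lemma.}
{\sl
{\bf (i).} The null divisor of a web satisfies $G\cdot\gamma\ge-2$.

{\bf (ii).} Let $G_1,\dots,G_r$ be null divisors with curves
$\gamma_1,\dots,\gamma_r$, and put $a_{ij}=G_i\cdot\gamma_j$. If there
are $c_1,\dots,c_r>0$ such that $\sum_ja_{ij}c_j\ge0$ for all $i$, then
$T_X$ is not big.

{\bf (iii).} In particular $T_X$ is not big if $X$ has two webs with
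$a_{12},a_{21}\ge2$, or three webs with $a_{ij}\ge1$ for all $i\ne j$.
}

\medskip
The use of total dual VMRTs to test bigness is due to H\"oring, Liu and
Shao [HLS]. Part {\bf (ii)} is a version for curve classes of Lemma 2.2
in [KKL]. Part {\bf (i)} is an adjunction count on a ruled divisor, of
the kind made for the surface of lines of a prime Fano threefold in
(2.4) of [IS]. Together they allow us to work with lower bounds for the
$a_{ij}$ when the classes of the $G_i$ are not known.

In Section 2 we derive Proposition {\bf (B)} from Lemma {\bf (A)},
except for the families 3-9 and 4-2, which are reduced there to
{\bf (1.3)(2)}. In Section 3 we prove Proposition {\bf (C)} by
constructing explicit tensors. Lemma {\bf (A)} is proved in Section 4.

\sect{\S\ 2.\ Lemma (A) $\Rightarrow$ Proposition (B)}

\para{(2.1) Poles on a blow-up.}
Let $X\to Y$ be the blow-up of a smooth irreducible curve $Z$ in a smooth
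threefold, with exceptional divisor $E$. Choose local coordinates
$(u,v,w)$ with $Z=(u=v=0)$. In the chart $(u,v',w)$, where $v=uv'$, the
coordinate vector fields of $Y$ become
$$\partial_u-u^{-1}v'\partial_{v'},\qquad u^{-1}\partial_{v'},\qquad
\partial_w .$$
Therefore:

{\bf (1).} A tensor $s$ of type $(k,D)$ on $Y$ has a pole of order
$n\le k$ along $E$, and $n=k$ {\it iff} the image of $s|_Z$ in
$S^kN_{Z/Y}(-D)$ is non-zero. (A zero is counted as a pole of negative
order.)

{\bf (2).} The radial field $u\partial_u+v\partial_v$ has a simple zero
along $E$.

If the divisor of $s$ is prime and dominates $Y$, then its proper
transform in $\PP(T_X)$ has class $k\zeta-D+nE$.

\para{(2.2) The web of fibers.}
Let $\pi:X\to S$ be a morphism onto a smooth projective surface with
general fiber $\PP^1$, and let $B_1$ be the web which contains the
general fibers. Assume that the critical locus of $\pi$ contains no
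divisor. Then the section $\wedge^2d\pi$ of
$\Omega^2_X(-\pi^*K_S)=T_X(K_X-\pi^*K_S)$ vanishes on no divisor, and
$$G_1\sim\zeta+K_X-\pi^*K_S$$
(see also Cor.~2.13 in [HLS]). The assumption holds for conic bundles,
since a conic bundle with smooth total space has only finitely many
non-reduced fibers. By {\bf (2.1)(1)} it holds also for the blow-up of
a $\PP^1$-bundle along a smooth irreducible curve which is not a fiber.

Let $B_j$ be another web. Its members $C$ have $K_X\cdot C=-2$, so

\smallskip
{\bf (1).} $a_{1j}=-2-\pi^*K_S\cdot C$.

\smallskip
The general curve $\gamma_1$ consists of the covectors $\pi^*\eta$ at the
points of $\pi^{-1}(y)$, where $(y,\eta)\in\PP(T_S)$ is general. It does
not lie in $G_j$, since $G_j\ne G_1$. Hence

\smallskip
{\bf (2).} $a_{j1}$ is at least the number of points $x\in\pi^{-1}(y)$
through which passes some $C\in B_j$ with $\eta(d\pi(T_xC))=0$.

\smallskip
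{\bf (3).} In particular, if $S=\PP^2$ and the general line is the
isomorphic image of a member of $B_j$, then $a_{1j}=1$ and
$a_{j1}\ge1$.

\para{(2.3) Proof of (B) for 3-3 and 4-1.}
Here $X\subset S'\times S''$ is a smooth divisor, of degree $(1,1,2)$ in
$(\PP^1\times\PP^1)\times\PP^2$ or of degree $(1,1,1,1)$ in
$(\PP^1\times\PP^1)\times(\PP^1\times\PP^1)$. It contains no fiber of the
projections of $S'\times S''$ to $S'$ and $S''$. Otherwise the two normal
derivatives of its equation would be sections of an ample line bundle on
this surface, and a common zero of them would be a singular point of
$X$.

So $X\to S'$ and $X\to S''$ are conic bundles. By {\bf (2.2)(1)} their
webs of fibers have $(a_{12},a_{21})=(2,4)$ in the first case and
$(2,2)$ in the second. Now apply {\bf (A)(iii)}.

\para{(2.4) Proof of (B) for 3-7 and 3-13.}
In both cases $X$ is the blow-up of $W$ along a smooth irreducible curve
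$Z$, which is not a fiber of either of the $\PP^1$-bundles
$\pi_1:W\to\PP^2$, $\pi_2:W\to\check\PP^2$. Let $B_1,B_2$ be the two webs
of fibers on $X$. By {\bf (2.2)(3)}, $a_{12}=a_{21}=1$. By
{\bf (2.2)(3)} and {\bf (A)(iii)} it is enough to find a web $B_3$ such
that

\smallskip
$(\ast)$ {\sl for $i=1,2$, the general member of $B_3$ is mapped by
$\pi_i$ isomorphically onto a general line.}

\smallskip
{\bf 3-7.} The curve $Z$ is elliptic, and is the base scheme of a pencil
of divisors $W_t$ of bidegree $(1,1)$. These become the fibers of a
morphism $X\to\PP^1$. The general $W_t$ is a sextic del Pezzo surface. A
smooth conic on it has trivial normal bundle in $X$; let $B_3$ be the web
which contains it. The general member of $B_3$ is then a conic on a
general $W_t$.

The map $\pi_i|_{W_t}$ is the blow-up of three points, and it sends each
pencil of conics to the pencil of lines through one of them, say
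$p(t)$. The fiber $\pi_i^{-1}(p(t))$ lies in $W_t$ but not in $Z$, so
different $t$ give different points $p(t)$. The images of the members of
$B_3$ therefore fill infinitely many pencils of lines, which proves
$(\ast)$.

\smallskip
{\bf 3-13.} Write the points of $Z$ as $z=(p(z),l(z))$. In this family
$p$ and $l$ embed $Z\cong\PP^1$ as conics in $\PP^2$ and $\check\PP^2$.
For a general pair $z,z'\in Z$ put
$$m=\overline{p(z)p(z')},\qquad o=l(z)\cap l(z').$$
Since $p(z)\notin l(z')$ and $p(z')\notin l(z)$, we have $o\notin m$. The
curve $\{(y,\overline{yo}):y\in m\}\subset W$ is smooth of bidegree
$(1,1)$. It meets $Z$ in the reduced scheme $\{z,z'\}$, so its proper
transform $C$ has $-K_X\cdot C=4-2=2$.

Both $m$ and $o$ are chords of conics, so they define linear
isomorphisms of $S^2Z=\PP^2$ with $\check\PP^2$ and $\PP^2$. Thus
$m=\Phi(o)$ for an invertible $3\times3$ matrix $\Phi$. Such a matrix is
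not skew-symmetric, hence $y\notin\Phi(y)$ for general $y\in\PP^2$. When
$m$ turns around $y$, the point $o$ therefore runs over a line which does
not contain $y$, and the line $\overline{yo}$ moves. So the curves $C$
cover a dense subset of $X$, and they define a web $B_3$. The two
projections of $C$ are the general line $m$ and the line dual to the
general point $o$. This proves $(\ast)$.

\para{(2.5) Proof of (B) for 4-13.}
Let $S=\PP^1\times\PP^1\subset\PP^3$. Then $X$ is the blow-up of
$S\times\PP^1$ along a curve of degree $(1,1,3)$. This curve is the graph
of a map $\phi=(f_0:f_1):\Delta\to\PP^1$ of degree 3 on a smooth plane
section $\Delta=S\cap\Pi$. Let $B_1$ be the web of fibers of $X\to S$.

Let $\Gamma\subset\check\Pi=S^2\Delta$ be the closure of the set of
chords which join two points of one fiber of $\phi$. It is a reduced
conic, with the symmetric equation of bidegree $(2,2)$
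$$\bigl(f_0(p)f_1(p')-f_1(p)f_0(p')\bigr)/(p-p')=0 .$$
It is irreducible, being parameterized by the third point of the fiber.

Take a general chord in $\Gamma$, with ends in $\phi^{-1}(t)$, and a
general plane through it. This plane cuts $S\times\{t\}$ in a conic
through exactly two of the three blown-up points. Its proper transform
has self-intersection 0 in the fiber of $X\to\PP^1$, hence trivial normal
bundle in $X$. These curves define a web $B_2$, and $a_{12}=-2+4=2$ by
{\bf (2.2)(1)}.

A general chord in $\Gamma$ and a general point $y\in S$ determine one of
these conics, and so a tangent direction at $y$. This is a rational map
of threefolds $\Gamma\times S\dashrightarrow\PP(T_S)$. For general
$(y,\eta)$, the tangent line $\ker\eta$ to $S$ at $y$ meets $\Pi$ at a
general point $o$, and the fiber over $(y,\eta)$ is given by the two
chords in $\Gamma$ through $o$. These chords have no common end, as
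$o\notin\Delta$. Since $\phi$ has degree 3, they belong to different
values of $t$. So $a_{21}\ge2$ by {\bf (2.2)(2)}, and {\bf (A)(iii)}
applies.

\para{(2.6) Proof of (B) for 3-10.}
Now $X$ is the blow-up of $Q$ along two disjoint smooth conics $Z_1,Z_2$,
with exceptional divisors $E_1,E_2$. The lines on $Q$ which meet $Z_i$
form an irreducible covering family. The general one is a ruling of a
smooth hyperplane section through $Z_i$, and it misses the other conic.
So we obtain two webs $B_1,B_2$.

Let $q\in H^0(S^2\Omega_Q(2))$ be the second fundamental form. It is
everywhere non-degenerate, and its isotropic directions are those of the
lines on $Q$. Let $x_0=x_1=0$ be the plane of $Z_1$, and put
$\omega=x_0dx_1-x_1dx_0\in H^0(\Omega_Q(2))$. Since
$\Omega^2_Q(2)=T_Q(-1)$, the formula
$$s(\xi)=q(\xi\wedge\omega),\qquad\xi\in\Omega_Q,$$
defines a tensor of type $(2,0)$ on $Q$. Outside $Z_1$ the form $\omega$
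vanishes only at the vertices of the two cones of the pencil
$(x_0:x_1)$. At any other point outside $Z_1$, $s$ is the product of two
non-zero isotropic vectors of $\ker\omega$. They are tangent to the lines
through this point which meet $Z_1$. So the proper transform of the
divisor of $s$ is $G_1$.

The tangent lines to $Z_2$ do not lie on $Q$. Hence $s$ has a pole of
order exactly 2 along $E_2$ by {\bf (2.1)(1)}, and
$G_1\sim2\zeta+2E_2+cE_1$ for some integer $c$. As
$E_2\cdot\gamma_2=1$ and $E_1\cdot\gamma_2=0$, we get $a_{12}=2$. By
symmetry $a_{21}=2$, and {\bf (A)(iii)} applies.

\para{(2.7) Proof of (B) for 3-12.}
Here $X$ is the blow-up of $\PP^3$ along a twisted cubic $Z$ and a line
$\Lambda$ disjoint from it. Let $E$ and $F$ be the exceptional divisors
over $Z$ and $\Lambda$, and let $H$ be the class of a plane. Regard
$\PP(T_{\PP^3})$ as the variety of pairs $(x,\xi)$ of a point and a plane
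through it; its class $\zeta$ has bidegree $(1,1)$. We shall use three
null divisors, of which only the first two come from webs.

\smallskip
{\bf (1).} The chords of $Z$ are the fibers of the $\PP^1$-bundle
${\rm Bl}_Z\PP^3\to\PP^2$ given by $|2H-E|$. By {\bf (2.2)} their web has
$$G_1\sim\zeta+2H-2E+F .$$

{\bf (2).} The lines which join $Z$ and $\Lambda$ define a web $B_2$.
Evaluate the Chow form of $Z$ on the planes $\xi$ and
$\langle x,\Lambda\rangle$. The result has bidegree $(3,3)$ in $(x,\xi)$,
so it is a tensor of type $(3,0)$ on $\PP^3$. It does not vanish at any
$x\notin Z\cup\Lambda$, and the proper transform of its divisor is $G_2$.

On a general plane through $\Lambda$ this tensor is the product of the
radial fields centered at the three points of $Z$. Near a general point
of $Z$, one factor is as in {\bf (2.1)(2)} up to a unit, and the other
two are transversal to $Z$. So there is a simple pole along $E$, and
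$$G_2\sim3\zeta+E+cF\qquad\mbox{for some integer }c.$$

{\bf (3).} The planes $\xi$ tangent to $Z$ form an irreducible quartic
surface, whose equation is a tensor of type $(4,4H)$. Let $G_3$ be the
proper transform of its divisor. The general plane through $\Lambda$ is
not tangent to $Z$, so by {\bf (2.1)(1)}
$$G_3\sim4\zeta-4H+nE+4F\qquad\mbox{for some integer }n.$$
To see that $G_3$ is null, let $\xi$ be a general plane tangent to $Z$, at
the point $p$, and let $C$ be the proper transform of a general line
through $p$ in $\xi$. The differential of the equation of $\xi$ gives a
map $\OO_C(-1)\to\Omega_X|_C$. It vanishes at the point $C\cap E$, since
the image there of the tangent space of $X$ is spanned by the line and
$T_pZ$. Its saturation thus has degree $\ge0$, and this degree is 0
because $C$ is free. The resulting curves $\gamma_3$ have
$\zeta\cdot\gamma_3=0$ and sweep out $G_3$.

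\smallskip
The degrees of $(H,E,F)$ on $\gamma_1,\gamma_2,\gamma_3$ are $(1,2,0)$,
$(1,1,1)$ and $(1,1,0)$. Since $G_3\ne G_1$ we have
$0\le G_3\cdot\gamma_1=2n-4$, i.e.\ $n\ge2$. Also $a_{22}\ge-2$ by
{\bf (A)(i)}. Therefore, entry by entry,
$$(a_{ij})\ \ge\
\begin{pmatrix}-2&1&0\\ 2&-2&1\\ 0&2&-2\end{pmatrix}.$$
Now {\bf (A)(ii)} applies with $(c_1,c_2,c_3)=(1,2,2)$.

\para{(2.8) Proof of (B) for 3-9 and 4-2.}
Let $(S,L)$ be $(\PP^2,\OO(2))$ or $(\PP^1\times\PP^1,\OO(1,1))$. Then
$X$ is the blow-up of the projective cone over $(S,L)$ at the vertex and
along a smooth curve $(f=0)\subset S$, where $f\in H^0(S,L^2)$. The cone
without its vertex is the total space of $L$. So $X$ contains the open
subset
$$X^\circ=(uv=f)\subset{\rm Tot}(L\oplus L).$$
On $X^\circ$ we have the involution $\iota:(u,v)\mapsto(v,u)$ and the
$\CC^*$-action $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$. The generator
$\theta=u\partial_u-v\partial_v$ of this action vanishes only on a curve.
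The fixed locus $R=(u=v)$ of $\iota$ is the double cover of $S$ branched
along $f=0$. It is a del Pezzo surface of degree 2 or 4.

Assume that $T_X$ is big. By {\bf (1.2)(1)} there is a tensor of type
$(k,L)$ on $X^\circ$, and we may take it to be an eigenvector of
$\CC^*$. Its product with its image under $\iota$ is $\CC^*$-invariant.
Write this product as $\theta^js$, with $s$ not divisible by $\theta$ at
the generic point. Then $s$ is regular wherever $\theta\ne0$, hence on all
of $X^\circ$. It is an invariant tensor of type $(2k-j,2L)$.

The points where $f\ne0$ and $\theta$ does not divide $s$ form a
non-empty invariant set. This set meets $R$, because every orbit in
$(f\ne0)$ does. The involution splits $T_X|_R$ as $T_R\oplus N$, and
$\theta$ spans $N$ where $f\ne0$. So the projection of $s|_R$ along $N$ is
non-zero, and the ample class $2L|_R$ lies in $\Sigma(R)$. By
{\bf (1.2)(1)} this contradicts {\bf (1.3)(2)}.

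\medskip
All nine families of Proposition {\bf (B)} have now been treated. \qed

\sect{\S\ 3.\ Proof of Proposition (C)}

\para{(3.1)}
Let sections $s_0,s_1,s_2$ of $\OO_X(M)$ define a dominant rational map
to $\PP^2$. Then
$$s_0\,ds_1\wedge ds_2-s_1\,ds_0\wedge ds_2+s_2\,ds_0\wedge ds_1$$
is a non-zero section of $\Omega^2_X(3M)=T_X(K_X+3M)$. It vanishes on any
prime divisor $V$ on which both $s_1$ and $s_2$ vanish. Therefore

\smallskip
{\bf (1).} $-K_X-3M\in\Sigma(X)$; and $-K_X-3M+V\in\Sigma(X)$ for any
such $V$.

\smallskip
Similarly, the product of the 1-forms $s_0ds_1-s_1ds_0$ of two pencils
gives

\smallskip
{\bf (2).} If pencils in $|M_1|$ and $|M_2|$ define a dominant rational
map to $\PP^1\times\PP^1$, then $-K_X-2M_1-2M_2\in\Sigma(X)$.

\smallskip
In {\bf (3.2)}--{\bf (3.6)} we find in $\Sigma(X)$ either a big class or
an effective divisor as in {\bf (1.2)(3)}. The variety $Y$ which occurs
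there will be $Q$, a toric variety, a member of one of the families
2-27, \dots, 2-32, or a threefold already treated. So $T_Y$ will be big.
We denote by $H$ the hyperplane class of $\PP^3$ or $Q$, and by $h_i$ and
$h$ the hyperplane classes of factors $\PP^1$ and $\PP^2$.

\para{(3.2) Proof of (C) for 3-14, 3-22, 4-8 and 5-1.}

{\bf 3-14.} $X$ is the blow-up of $\PP^3$ along a plane cubic and a point
outside its plane. The homotheties which fix the point and the plane act
on $X$, and act trivially on the exceptional divisor $F$ over the point.
So $F\in\Sigma(X)$, and we take $Y$ in 2-28.

{\bf 3-22, 4-8.} $X$ is the blow-up of $Y=\PP^1\times S$ along a curve in
$\{0\}\times S$, where $S=\PP^2$ or $\PP^1\times\PP^1$. Let $t$ be the
coordinate on the first factor. The field $t\partial_t$ lifts to $X$, so
$t^2\partial_t$ lifts to a field which vanishes on the exceptional divisor
$E$. Thus $E\in\Sigma(X)$.

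{\bf 5-1.} Let $Y$, of the family 2-29, be the blow-up of $Q$ along a
conic. Then $X$ is the blow-up of $Y$ along the fibers over three points
$p_1,p_2,p_3$ of this conic. Equivalently, one first blows up the $p_i$
and then the proper transform of the conic. Let $F_i\subset X$ be the
divisor over $p_i$.

Let $\CC^*$ act on $Q$ with weights $1,-1$ on $p_i,p_j$, and trivially on
their orthogonal complement. This action preserves the conic, and it is
scalar on the tangent spaces at $p_i$ and $p_j$. Its generator vanishes on
$F_i$ and $F_j$, has at most a simple pole on the third divisor $F_k$, and
has no other pole. So $F_i+F_j-F_k\in\Sigma(X)$. The sum of these three
classes is $F_1+F_2+F_3$.

\para{(3.3) Proof of (C) for 3-16, 3-17, 3-20, 3-23, 4-6 and 4-7.}

{\bf 3-16, 3-23.} One blows up a point $p\in\PP^3$, and then the proper
transform of a twisted cubic, respectively a conic, through $p$. Let $F$
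and $E$ be the two exceptional divisors, so that $-K_X=4H-2F-E$. The net
$|H-F|$ gives $H+F-E\in\Sigma(X)$.

For 3-23 the class $H-F-E$ of the plane of the conic is effective. So
$2F\in\Sigma(X)$, and we take $Y$ in 2-30. For 3-16 the net $|2H-F-E|$
gives $-2H+F+2E\in\Sigma(X)$. So
$$3F=2(H+F-E)+(-2H+F+2E)\in\Sigma(X),$$
and we take $Y$ in 2-27.

{\bf 3-17.} $X\subset\PP^1\times\PP^1\times\PP^2$ has degree $(1,1,1)$,
and $-K_X=h_1+h_2+2h$. By {\bf (3.1)} the classes $D=h_1+h_2-h$ and
$D'=2h-h_1-h_2$ lie in $\Sigma(X)$. The class $3D+2D'=h_1+h_2+h$ is ample.

{\bf 3-20.} $X$ is the blow-up of $Y=Q$ along two disjoint lines. The nets
$|H-E_i|$ give the classes $2E_1-E_2$ and $2E_2-E_1$, with sum $E_1+E_2$.

{\bf 4-6.} $X$ is the blow-up of $Y=\PP^3$ along three disjoint lines. The
pencils $|H-E_i|$ and $|H-E_j|$ give $E_i+E_j-E_k$. The sum of these three
classes is $E_1+E_2+E_3$.

{\bf 4-7.} $X$ is the blow-up of $Y=W$ along two disjoint curves, one fiber
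of each projection. Let $H_1,H_2$ be the pullbacks of lines, so that
$-K_X=2H_1+2H_2-E_1-E_2$. The pencils $|H_1-E_1|$ and $|H_2-E_2|$ give
$E_1+E_2\in\Sigma(X)$.

\para{(3.4) Proof of (C) for 4-3.}
$X$ is the blow-up of $Y=(\PP^1)^3$ along a curve $Z$ of degree $(1,1,2)$,
and $-K_X=2h_1+2h_2+2h_3-E$. The pencils $|h_1|,|h_2|$ give
$2h_3-E\in\Sigma(X)$.

The curve $Z$ is the graph of a map of degree 2 on a smooth curve
$\Delta\subset\PP^1\times\PP^1$ of bidegree $(1,1)$. Let
$V\sim h_1+h_2-E$ be the proper transform of $\Delta\times\PP^1$. On
$\Delta\times\PP^1$ the curve $Z$ is cut out by a form $s_0$ of degree
$(1,1,1)$. Together with the pencil $V+|h_3|$ it spans a net in
$|M|=|h_1+h_2+h_3-E|$. This net defines a dominant map, since $s_0$ does
not vanish on $\Delta\times\{t\}$ for general $t$. By {\bf (3.1)(1)},
$$-K_X-3M+V=E-h_3\in\Sigma(X).$$
Hence $E=2(E-h_3)+(2h_3-E)\in\Sigma(X)$.

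\para{(3.5) Proof of (C) for 3-15.}
$X$ is the blow-up of $Q$ along a line and a disjoint conic, with
exceptional divisors $E_1$ and $E_2$. The net $|H-E_1|$ gives
$2E_1-E_2\in\Sigma(X)$.

The pencil $|H-E_2|$ defines a form $\omega\in H^0(\Omega_X(2H-2E_2))$,
and the form $q$ of {\bf (2.6)} pulls back to a section of
$S^2\Omega_X(2H)$. Since
$$\Omega^2_X(2H-2E_2)=T_X(-H+E_1-E_2),$$
the tensor $\xi\mapsto q(\xi\wedge\omega)$ has type $(2,2E_2-2E_1)$. Adding
the two classes we get $E_2\in\Sigma(X)$, and we take $Y$ in 2-31.

\para{(3.6) Proof of (C) for 3-21 and 4-5.}

{\bf 3-21.} $X$ is the blow-up of $\PP^1\times\PP^2$ along a curve $Z$ with
$h_1\cdot Z=2$ and $h\cdot Z=1$. In suitable coordinates $(t_0:t_1)$ and
$(x:y:z)$ it is given by $z=t_0x^2-t_1y^2=0$. The field along the first
factor gives $2h_1-E\in\Sigma(X)$ by {\bf (2.1)(1)}.

Consider the tensor $t_1\partial_x^2-t_0\partial_y^2$, of type
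$(2,2h-h_1)$. On a general plane $\{t\}\times\PP^2$ it is the product of the
radial fields centered at the two points of $Z$. Near a general point of
$E$, one factor has a simple zero and the other a simple pole, by
{\bf (2.1)}. So $2h-h_1\in\Sigma(X)$. The sum of the two classes is
$(h+h_1)+(h-E)$. It is big, because $h-E$ is the class of the proper
transform of $(z=0)$.

{\bf 4-5.} $X$ is the blow-up of the preceding threefold $Y$ along a curve
$\PP^1\times\{p\}$ disjoint from $Z$, so that $p\notin(z=0)$. The
homotheties of $\PP^2$ which fix $p$ and the line $(z=0)$ act on $X$, and
act trivially on the new exceptional divisor. Its class therefore lies in
$\Sigma(X)$.

\para{(3.7) Proof of (C) for 3-18, 3-19, 3-24 and 4-4.}
Each of these families consists of a single variety. In the notation of
{\bf (3.2)}, the contraction of $F_3$ on 5-1 gives 4-4. Contracting further
the divisor over the conic gives 3-19. Contracting $F_2$ instead gives
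3-18, the blow-up of $\PP^3$ along a conic and a disjoint line, as one sees
by projecting $Q$ from $p_1$. Finally, the contraction of $E_2$ on 4-7 gives
3-24. In all four cases the tangent bundle is big by {\bf (1.2)(2)}.

\medskip
This exhausts the list of Proposition {\bf (C)}. \qed

\sect{\S\ 4.\ Proof of Lemma (A)}

\para{(4.1) Proof of (A)(i).}
Let $U\to B$ be the universal curve of the web. Since $U\to X$ is \'etale,
it induces an \'etale morphism $e:\PP(T_U)\to\PP(T_X)$. The covectors which
vanish on $T_{U/B}$ form a smooth irreducible divisor
$$\widetilde G=U\times_B\PP(T_B)\subset\PP(T_U).$$
It is ruled over $\PP(T_B)$, and $e$ maps its rulings isomorphically to the
curves $\gamma$. We denote the rulings also by $\gamma$.

The divisor $e^*G$ is reduced and contains $\widetilde G$. So
$e^*G=\widetilde G+G'$, where $G'$ is effective and does not contain
$\widetilde G$; it accounts for the other branches of $G$. The general
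ruling does not lie in $G'$, hence $G'\cdot\gamma\ge0$. Since
$K_{\PP(T_X)}=-3\zeta$ and $\zeta\cdot\gamma=0$, adjunction on
$\widetilde G$ gives
$$-2=K_{\widetilde G}\cdot\gamma=\bigl(e^*(-3\zeta+G)-G'\bigr)\cdot\gamma
=G\cdot\gamma-G'\cdot\gamma .$$
Therefore $G\cdot\gamma\ge-2$.

\para{(4.2) Proof of (A)(ii) and (A)(iii).}
Put $\gamma=\sum c_j\gamma_j$. A prime divisor $D\subset\PP(T_X)$ different
from all the $G_j$ contains none of the general curves $\gamma_j$, so
$D\cdot\gamma\ge0$. For $D=G_i$ the same inequality is the hypothesis. Thus
$\gamma$ has non-negative degree on every effective divisor.

Let $A$ be an ample divisor on $X$. The curves $\gamma_j$ do not lie in
fibers of $\PP(T_X)\to X$, since $\zeta$ is ample on these fibers. Hence
$(k\zeta-A)\cdot\gamma=-A\cdot\gamma<0$ for every $k$. So
$A\notin\Sigma(X)$, and $T_X$ is not big by {\bf (1.2)(1)}. This proves
{\bf (ii)}. Part {\bf (iii)} follows from {\bf (i)} and {\bf (ii)} with all
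$c_j=1$. \qed

\end{document}
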